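# A diagonal proof that cosilting modules are pure-injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breaz and Pop proved that every partial cosilting module is pure-injective, extending Bazzoni's theorem on cotilting modules. We prove this directly from the definitions, in about a page. The proof needs no cardinal arithmetic, no Jensen–Lenzing criterion, and no reduction to the cosilting or cotilting case. It applies to every module $T$ with $\operatorname{Ext}^1_R(\operatorname{Cogen}T,T)=0$. We also give a short, independent proof of the Breaz–Pop characterization of cosilting modules.

## 1. Introduction

Modules are right modules over an arbitrary unital ring $R$, and maps between modules are homomorphisms. We write $\operatorname{Cogen}T$ for the class of modules that embed in a power $T^I$, and $\operatorname{Prod}T$ for the class of direct summands of such powers.

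A submodule $A\subseteq B$ is *pure* if every map from a finitely presented module to $B/A$ lifts to $B$. A module $T$ is *pure-injective* if every map $A\to T$ extends to $B$ whenever $A\subseteq B$ is pure.

Let $\zeta\colon Q_0\to Q_1$ be a map between injective modules, with kernel $T$. Put
$$\mathcal B_\zeta=\{X : \text{every map } X\to Q_1 \text{ lifts along } \zeta\}.$$
Following [4], $T$ is *partial cosilting* with respect to $\zeta$ if $\mathcal B_\zeta$ contains $T$ and is closed under products. It is *cosilting* with respect to $\zeta$ if $\mathcal B_\zeta=\operatorname{Cogen}T$. Cotilting modules are cosilting, and cosilting modules are partial cosilting.

**Theorem 1.** *Every partial cosilting module is pure-injective. More generally, $T$ is pure-injective whenever $\operatorname{Ext}^1_R(V,T)=0$ for all $V\in\operatorname{Cogen}T$.*

### Previous proofs

The cotilting case is due to Bazzoni [2]. The first sentence of Theorem 1 is due to Breaz and Pop [4, Theorem 4.7]. Their proof adapts Bazzoni's and has five steps.

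1. Complete the partial cosilting module to a cosilting module $T$.
2. Find a large cardinal $\lambda$ with $\lambda^{\aleph_0}=2^\lambda$, and an almost disjoint family of $2^\lambda$ countable subsets of $\lambda$.
3. Compare cardinalities of Hom and Ext groups to obtain $\operatorname{Ext}^1_R(T^\omega/T^{(\omega)},T)=0$.
4. Deduce that $T^I/T^{(I)}\in\operatorname{Cogen}T$ for every set $I$.
5. Apply the Jensen–Lenzing criterion [6, Theorem 7.1]: $T$ is pure-injective if every summation map $T^{(I)}\to T$ extends to $T^I$.

For cosilting modules, Zhang and Wei [11, 12] show instead that $T$ is cotilting over $R/\operatorname{Ann}T$ and then quote Bazzoni's theorem; see also the survey [1]. That route therefore still contains steps 2–5. These are the simplest earlier proofs I know. Bazzoni's theorem has also been extended to $n$-cotilting modules by Šťovíček [9], and to Grothendieck categories by Čoupek and Šťovíček [5].

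### What is new

The proof below replaces all five steps by one diagonal argument, which solves a given system of linear equations in $T$. It quotes no result on purity or cosilting modules, and it estimates no cardinalities. The hypothesis on $T$ is used only to lift a single map. This is why the proof also gives the second sentence of Theorem 1, which does not require $\mathcal B_\zeta$ or $\ker\operatorname{Ext}^1_R(-,T)$ to be closed under products.

Three ingredients are borrowed, and each is proved here in the form needed.

- The link between pure-injectivity and linear equations is classical (Warfield [10]).
- The module $V$ below is a variant of the tree modules used in [3, 7], where they are combined with counting.
- The recursive choice of a branch is an elementary prediction argument, in the spirit of Shelah's black boxes [8] and Cantor's diagonal argument.

The new point is to take the branches of the tree to be the possible *right-hand sides* of the system, and to diagonalize against their solvability.

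## 2. Proof of Theorem 1

### The hypothesis

We use only that $T$ is the kernel of a map $\zeta\colon Q_0\to Q_1$, with $Q_0$ injective, such that
$$\text{every map } V\to Q_1 \text{ with } V\in\operatorname{Cogen}T \text{ lifts along } \zeta. \tag{L}$$
If $T$ is partial cosilting and $V\subseteq T^I$, extend the given map to $T^I$ by injectivity of $Q_1$, and lift it using $T^I\in\mathcal B_\zeta$. Under the Ext hypothesis, embed $T$ in an injective module $Q_0$ and let $\zeta$ be the projection onto $Q_1=Q_0/T$. So (L) holds in both cases.

### Linear equations

A *system* is a family of equations
$$\psi(r_i)=t_i\qquad(i\in I),$$
where the $r_i$ lie in a free module $N$, the $t_i$ lie in $T$, and the unknown is a map $\psi\colon N\to T$. It is *finitely solvable* if every finite subfamily has a solution.

**Claim.** *Every finitely solvable system has a solution.*

The Claim implies pure-injectivity by the following standard argument. Let $A\subseteq B$ be pure and let $f\colon A\to T$. Choose a surjection $\pi\colon N\to B$ with $N$ free, and consider the system $\psi(r)=f(\pi r)$ for $r\in\pi^{-1}(A)$. A solution kills $\ker\pi$, so it induces an extension of $f$ to $B$.

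This system is finitely solvable. Any $r_1,\dots,r_n\in\pi^{-1}(A)$ lie in a finitely generated free summand $N_0$ of $N$. Purity, applied to the map $N_0/\sum r_kR\to B/A$ induced by $\pi$, gives $u\colon N_0\to B$ with all $u(r_k)=0$ and $(\pi-u)(N_0)\subseteq A$. Then $f\circ(\pi-u)$, extended by zero to $N$, solves these $n$ equations.

### Proof of the Claim

We use induction on the cardinality $\kappa$ of $I$. The finite case is trivial, so let $I=\kappa$ be an infinite cardinal. The solvable right-hand sides form a subgroup
$$G=\{(\psi(r_i))_{i<\kappa} : \psi\in\operatorname{Hom}_R(N,T)\}\subseteq T^\kappa .$$
We must show that $t=(t_i)_{i<\kappa}$ lies in $G$. For $a\in T^\kappa$, write $a|j=(a_i)_{i<j}$, and put
$$w(a)=\begin{cases}1&\text{if } a\in G,\\ 0&\text{if } a\notin G.\end{cases}$$

**Step 1: a solution in $Q_0$.** By induction, for each $j<\kappa$ there is a map $\varphi_j\colon N\to T$ solving the equations with $i<j$. Let
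$$L_j=\bigcap_{j\le k<\kappa}\ker(\varphi_k-\varphi_j).$$
The $L_j$ form an increasing chain, $N/L_j\in\operatorname{Cogen}T$, and $r_i\in L_j$ whenever $i<j$. The restrictions $\varphi_j|_{L_j}$ are compatible. Since $Q_0$ is injective, their union extends to a map $\varphi\colon N\to Q_0$. Thus
$$\varphi(r_i)=t_i\quad\text{and}\quad \zeta\varphi(L_j)=0\qquad\text{for all } i,j<\kappa .$$

**Step 2: one lifting.** For each $a\in T^\kappa$ define
$$e_a\colon N\longrightarrow \prod_{j<\kappa}\ \prod_{s\in T^j}N/L_j,\qquad 
e_a(x)_{j,s}=\begin{cases}x+L_j&\text{if } s=a|j,\\ 0&\text{otherwise.}\end{cases}$$
The submodule $V=\sum_a e_a(N)$ of this product lies in $\operatorname{Cogen}T$. There is a map $h\colon V\to Q_1$ with
$$h\,e_a=w(a)\,\zeta\varphi\qquad\text{for all } a\in T^\kappa .$$
To see that $h$ is well defined, suppose that $\sum_{a\in F}e_a(x_a)=0$ for a finite set $F\subseteq T^\kappa$. Since $\kappa$ is a limit ordinal, there is $j<\kappa$ for which the restrictions $a|j$, $a\in F$, are distinct. The coordinate $(j,a|j)$ shows that $x_a\in L_j$. Hence $\zeta\varphi(x_a)=0$ for each $a\in F$, as required.

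By (L), $h=\zeta g$ for some $g\colon V\to Q_0$. For every $a$, the map $ge_a-w(a)\varphi$ is killed by $\zeta$, so it maps $N$ into $T$. Evaluating it at the $r_i$ gives
$$\bigl(ge_a(r_i)\bigr)_{i<\kappa}-w(a)\,t\ \in\ G\qquad\text{for all } a\in T^\kappa. \tag{$*$}$$
In particular, every $ge_a(r_i)$ lies in $T$.

**Step 3: the diagonal.** The coordinates of $e_a(r_i)$ with $j>i$ vanish, because $r_i\in L_j$. So $e_a(r_i)$ depends only on $a|i$, and there are functions $c_i\colon T^i\to T$ with
$$ge_a(r_i)=c_i(a|i)\qquad\text{for all } a\in T^\kappa .$$
Define one sequence $a\in T^\kappa$ by the recursion $a_i=c_i(a|i)$. For this sequence, $(*)$ reads
$$a-w(a)\,t\in G .$$
If $a\notin G$, then $w(a)=0$ and this says $a\in G$, which is absurd. So $a\in G$ and $w(a)=1$. Then $a$ and $a-t$ both lie in $G$, and therefore $t\in G$.

This proves the Claim and Theorem 1. ∎

## 3. The characterization of cosilting modules

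The other principal result of [4] is the following characterization [4, Theorem 3.7]. There it supports the completion step of the pure-injectivity proof. We did not need it above, but it too has a short direct proof.

The proof in [4] uses a torsion pair, copresentations by powers of $T$, a pushout, and Ext groups in an auxiliary Grothendieck category. We avoid all of these. We take the pullback that Breaz and Pop use for a different purpose in [4, Theorem 3.12], repeat their two observations about it, and write down a retraction onto it from a power of $T$.

**Theorem 2.** *Let $\zeta\colon Q_0\to Q_1$ be a map of injective modules with kernel $T$, and let $E$ be an injective cogenerator. The following are equivalent.*

1. *$T$ is cosilting with respect to $\zeta$.*
2. *$T$ is partial cosilting with respect to $\zeta$, and there is an exact sequence $0\to T_1\to T_0\xrightarrow{\gamma}E$ with $T_0,T_1\in\operatorname{Prod}T$ such that every map $X\to E$ with $X\in\mathcal B_\zeta$ factors through $\gamma$.*

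*Proof.* (2)⇒(1). By (L), $\operatorname{Cogen}T\subseteq\mathcal B_\zeta$. If $X\in\mathcal B_\zeta$, the maps $X\to E$ separate the elements of $X$ and factor through $T_0\in\operatorname{Prod}T$. So $X\in\operatorname{Cogen}T$.

(1)⇒(2). The class $\mathcal B_\zeta=\operatorname{Cogen}T$ contains $T$ and is closed under products, so $T$ is partial cosilting. Put $\Lambda=\operatorname{Hom}_R(E,Q_1)$ and
$$T_0=\{(x,(q_\lambda))\in E\times Q_0^\Lambda : \lambda(x)=\zeta(q_\lambda)\text{ for all }\lambda\in\Lambda\}.$$
Let $\gamma\colon T_0\to E$ and $p_\lambda\colon T_0\to Q_0$ be the projections. Then $\lambda\gamma=\zeta p_\lambda$, and $T_1=\ker\gamma$ is isomorphic to $T^\Lambda$.

*The factorization property.* Let $b\colon X\to E$ with $X\in\mathcal B_\zeta$. Lift each $\lambda b$ to $b_\lambda\colon X\to Q_0$. Then $(b,(b_\lambda))\colon X\to T_0$ lifts $b$.

*$T_0$ lies in $\mathcal B_\zeta$.* Let $d\colon T_0\to Q_1$. Since $T_1\in\mathcal B_\zeta$, we can lift $d|_{T_1}$ along $\zeta$ and extend the lift to $\rho\colon T_0\to Q_0$. The map $d-\zeta\rho$ kills $\ker\gamma$. As $Q_1$ is injective, it equals $\lambda\gamma$ for some $\lambda\in\Lambda$. Hence $d=\zeta(\rho+p_\lambda)$.

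*$T_0$ lies in $\operatorname{Prod}T$.* Since $T_0\in\mathcal B_\zeta=\operatorname{Cogen}T$, evaluation embeds $T_0$ in $P=T^{\operatorname{Hom}_R(T_0,T)}$. By construction, every map from $T_0$ to a power of $T$ extends to $P$.

Extend $\gamma$ to a map $P\to E$. As $P\in\mathcal B_\zeta$, this extension equals $\gamma u$ for some $u\colon P\to T_0$. Then $\mathrm{id}-u|_{T_0}$ maps $T_0$ into $T_1\cong T^\Lambda$, so it extends to a map $v\colon P\to T_1$. The sum $u+v$ is a retraction of $P$ onto $T_0$. ∎

## References

1. L. Angeleri Hügel, *On the abundance of silting modules*, arXiv:1801.08370.
2. S. Bazzoni, *Cotilting modules are pure-injective*, Proc. Amer. Math. Soc. 131 (2003), 3665–3672.
3. S. Bazzoni and J. Šťovíček, *Flat Mittag-Leffler modules over countable rings*, arXiv:1007.4977.
4. S. Breaz and F. Pop, *Cosilting modules*, arXiv:1510.05098.
5. P. Čoupek and J. Šťovíček, *Cotilting sheaves on Noetherian schemes*, arXiv:1707.01677.
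6. C. U. Jensen and H. Lenzing, *Model Theoretic Algebra*, Gordon and Breach, 1989.
7. J. Šaroch, *Approximations and Mittag-Leffler conditions: the tools*, arXiv:1612.01138.
8. S. Shelah, *Black boxes*, arXiv:0812.0656.
9. J. Šťovíček, *All $n$-cotilting modules are pure-injective*, Proc. Amer. Math. Soc. 134 (2006), 1891–1897.
10. R. B. Warfield, Jr., *Purity and algebraic compactness for modules*, Pacific J. Math. 28 (1969), 699–719.
11. P. Zhang and J. Wei, *Quasi-cotilting modules and torsion-free classes*, arXiv:1601.01387.
12. P. Zhang and J. Wei, *Cosilting complexes and AIR-cotilting modules*, arXiv:1601.01385.
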